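\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Analysis of the Inner Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inner product rule is a greedy method for distributing a stream of i.i.d.\ vectors from the unit ball among a fixed number of bins. Aru, Narayanan, Scott and Venkatesan proved that it almost surely keeps the bin sums within $O((\log T)^{1/2})$ of each other up to time $T$, and within $O((\log T/\log\log T)^{1/2})$ if the distribution is H\"older continuous. We give a self-contained proof, about a page long, in which both bounds are read off from one estimate. The same method also gives their $O(\log T)$ bound for the best-of-two rule.
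\end{abstract}

\section{Introduction}
This note concerns an online partitioning problem posed by Aru, Narayanan, Scott and Venkatesan~\cite{ANSV}. Independent random vectors $V_1,V_2,\dots$, with a common law $\mu$ on the Euclidean unit ball $\mathbb{B}^d\subset\R^d$, arrive in turn. Each must be placed, on arrival and for good, in one of $k$ bins. If we place them greedily, how far apart do the bins drift?

To make the question precise, write $B_i^n$ for the sum of those vectors among $V_1,\dots,V_n$ that were placed in bin $i$, so that $B_i^0=0$. The quantity to be controlled is
\[
D(T)=\max_{1\le n\le T}\ \max_{1\le i,j\le k}\nm{B_i^n-B_j^n},
\]
where $T\to\infty$ with $d$, $k$ and $\mu$ fixed. Random placement produces an imbalance of order at least $\sqrt T$, and the main theorem of~\cite{ANSV} says that greedy placement does exponentially better. Our purpose is to give a short proof of that theorem. Two lines of related work should be mentioned.

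First, with two bins this is the problem of online vector balancing, which goes back to Spencer~\cite{Spencer}. Exponential potentials are a standard tool for it when the input is random~\cite{BS,BJSS,BJMSS}, as they are for balls-into-bins processes~\cite{PTW}. For an arbitrary input sequence fixed in advance, randomised strategies of Kulkarni, Reis and Rothvoss~\cite{KRR} and of Aden-Ali~\cite{AA} achieve $O((\log T)^{1/2})$ with high probability. These results concern other strategies, and they do not imply the theorem of~\cite{ANSV}.

Next, the greedy strategy itself has been studied for special inputs. Albors et al.~\cite{Albors} analyse its invariant measure when there are two bins and $\mu$ is uniform on the sphere. Czerwi\'nski et al.~\cite{Greedy} bound $D(T)$ independently of $T$ when the vectors come from a finite set. For general $\mu$, the only earlier analysis we know is the one in~\cite{ANSV}.

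\section{Our results}
We begin with some conventions. The letter $V$ denotes a random vector with law $\mu$, and $\F_n$ denotes the $\sigma$-algebra generated by $V_1,\dots,V_n$ and the choices made in placing them. Ties may be broken in any way that does not look into the future, so $V_{n+1}$ is independent of $\F_n$. Implied constants are deterministic and depend only on $d$, $k$ and $\mu$.

The \emph{inner product rule} places $V_{n+1}$ in a bin $i$ that minimises $\ip{V_{n+1}}{B_i^n}$. We call $\mu$ \emph{H\"older continuous} if, for some $K,\alpha>0$, every measurable $A\subset\R^d$ satisfies $\mu(A)\le K\operatorname{vol}(A)^\alpha$. Here is the main theorem of~\cite{ANSV}.

\begin{theorem}[{\cite[Theorem 2.2]{ANSV}}]\label{t:ip}
Let $d\ge1$ and $k\ge2$. For every probability distribution $\mu$ on $\mathbb{B}^d$, the inner product rule almost surely satisfies
\begin{equation}\label{e:general}
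\limsup_{T\to\infty}\frac{D(T)}{(\log T)^{1/2}}=O(1).
\end{equation}
For H\"older continuous $\mu$, it almost surely satisfies
\begin{equation}\label{e:holder}
\limsup_{T\to\infty}\frac{D(T)}{(\log T/\log\log T)^{1/2}}=O(1).
\end{equation}
\end{theorem}

When $d\ge 2$ and $\mu$ is uniform on $\mathbb{B}^d$, no strategy improves on~\eqref{e:holder} by more than a constant factor~\cite[Proposition 2.1]{ANSV}.

From the original proof we take the idea of tracking the sum $S_n$ of the squared distances between bins, together with the elementary bounds on its increments and on the volume of a slab; these are derived again below. The argument in~\cite{ANSV} goes on to examine the stretch of time before $S_n$ first becomes large, and splits into two cases. For~\eqref{e:general}, it uses an induction on the dimension, a structural lemma about the support of $\mu$, a count of large downward steps and a Chernoff bound. For~\eqref{e:holder}, it classifies the steps in a different way and counts again.

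We replace all of this by one calculation. In a single step, $S_n$ (suitably normalised) gains at most $1$, and loses a multiple of the projection of the new vector on the longest difference between two bins. The gain multiplies $e^{\theta S_n}$ by at most $e^\theta$, while the loss multiplies it, on average, by a Laplace transform of that projection. We define $\theta$ so that these two factors cancel. This works for every $\mu$, and the H\"older condition enters only at the end, when we evaluate $\theta$.

The method also handles the other strategy in~\cite{ANSV}. The \emph{best-of-two rule} draws a fresh, uniformly random pair of distinct bins at each step, and applies the inner product rule to that pair alone.

\begin{theorem}[{\cite[Theorem 2.4]{ANSV}}]\label{t:two}
Let $d\ge1$ and $k\ge2$. For every probability distribution $\mu$ on $\mathbb{B}^d$, the best-of-two rule almost surely satisfies
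\[
\limsup_{T\to\infty}\frac{D(T)}{\log T}=O(1).
\]
\end{theorem}

Section~\ref{s:ip} contains the whole proof of Theorem~\ref{t:ip}. Theorem~\ref{t:two} is proved in Section~\ref{s:two}, and Section~\ref{s:conc} records a by-product of the argument and the questions it leaves open.

\section{The inner product rule}\label{s:ip}
Our one tool is a crude form of the drift bound of Hajek~\cite{Hajek}, which we prove for completeness.

\begin{proposition}\label{p:drift}
Let $\theta,L>0$, and let $(Z_n)_{n\ge0}$ be a real process adapted to $(\F_n)_{n\ge0}$ with $Z_0=0$. Suppose, for all $n\ge0$, that $Z_{n+1}\le Z_n+1$ and that
\[
\E\bigl[e^{\theta(Z_{n+1}-Z_n)}\mid\F_n\bigr]\le1\quad\text{on the event }\{Z_n>L\}.
\]
Then for each integer $T\ge1$, with probability at least $1-T^{-2}$,
\[
\max_{1\le n\le T}Z_n\le L+1+\frac{4\log T}{\theta}.
\]
\end{proposition}

\begin{proof}
Splitting according to whether $Z_n>L$ gives
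\[
\E\bigl[e^{\theta Z_{n+1}}\bigr]\le\E\bigl[e^{\theta Z_n}\mathbf{1}_{\{Z_n>L\}}\bigr]+e^{\theta(L+1)}.
\]
The first term on the right vanishes when $n=0$, so by induction $\E[e^{\theta Z_n}]\le ne^{\theta(L+1)}$ for $n\ge1$. By Markov's inequality, $Z_n$ exceeds the stated bound with probability at most $nT^{-4}$. Now sum over $1\le n\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ip}]
Let $W$ be the linear span of the support of $\mu$. Almost surely all the bin sums lie in $W$, so we may assume that $W\ne\{0\}$. For $t>0$, define $\phi(t)$ by
\begin{equation}\label{e:phi}
e^{-\phi(t)}=\max_{u\in W,\ \nm{u}=1}\E\bigl[e^{-t|\ip{V}{u}|}\bigr].
\end{equation}
The expectation is continuous in $u$, so the maximum is attained. It is less than $1$, since no unit vector in $W$ is orthogonal to the whole support of $\mu$. Hence $\phi$ is positive, and it is clearly non-decreasing.

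Let $\delta_n$ be the longest of the vectors $B_i^n-B_j^n$ with $i<j$ (the first in a fixed order, if there are several), and set
\[
S_n=\frac1k\sum_{i<j}\nm{B_i^n-B_j^n}^2,\qquad\text{so that}\qquad\frac{\nm{\delta_n}^2}{k}\le S_n\le k\nm{\delta_n}^2.
\]
Write $a_i=\ip{V_{n+1}}{B_i^n}$. Placing $V_{n+1}$ in bin $h$ changes the squared distance from bin $h$ to any other bin $i$ by $\nm{V_{n+1}}^2-2(a_i-a_h)$. Therefore, however $h$ is chosen,
\begin{equation}\label{e:step}
S_{n+1}-S_n\le1-\frac2k\sum_{i=1}^k(a_i-a_h).
\end{equation}
Under the inner product rule, every term of this sum is non-negative, and the largest is $\max_{i,j}|a_i-a_j|\ge|\ip{V_{n+1}}{\delta_n}|$. In particular,
\[
S_{n+1}-S_n\le1-|\ip{V_{n+1}}{\delta_n/k}|.
\]

Given $T\ge3$, put
\[
t=(\log T)^{1/2},\qquad\theta=\phi(t),\qquad L=k^3t^2/\theta^2.
\]
If $S_n>L$, then the $\F_n$-measurable vector $\theta\delta_n/k\in W$ has length at least $t$, and so, by~\eqref{e:phi},
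\[
\E\bigl[e^{\theta(S_{n+1}-S_n)}\mid\F_n\bigr]
\le e^{\theta}\,\E\bigl[e^{-|\ip{V_{n+1}}{\theta\delta_n/k}|}\mid\F_n\bigr]
\le e^{\theta-\phi(t)}=1.
\]
Thus Proposition~\ref{p:drift} applies to $(S_n)$ for each $T\ge 3$. Since $\sum_T T^{-2}<\infty$, the Borel--Cantelli lemma shows that almost surely, for all large $T$,
\begin{equation}\label{e:main}
\frac{D(T)^2}{k}\le\max_{1\le n\le T}S_n\le\frac{k^3\log T}{\theta^2}+1+\frac{4\log T}{\theta}.
\end{equation}

We always have $\theta\ge\phi(1)>0$, so~\eqref{e:main} gives~\eqref{e:general}. Suppose now that $\mu$ is H\"older continuous. For a unit vector $u$, the slab $\{x\in\mathbb{B}^d:|\ip{x}{u}|\le b\}$ fits in a box of volume $2^db$, so
\[
\E\bigl[e^{-t|\ip{V}{u}|}\bigr]=\int_0^\infty\P\bigl(|\ip{V}{u}|\le s/t\bigr)\,e^{-s}\,ds
\le K\Bigl(\frac{2^d}{t}\Bigr)^{\alpha}\int_0^\infty s^\alpha e^{-s}\,ds.
\]
Hence $\theta\ge\alpha\log t-O(1)=\frac\alpha2\log\log T-O(1)$, and~\eqref{e:main} gives~\eqref{e:holder}.
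\end{proof}

\section{The best-of-two rule}\label{s:two}
As in~\cite{ANSV}, we show that a large imbalance tends to correct itself. There this is done for one pair of bins at a time, using a case analysis, stopping times and the Azuma--Hoeffding inequality. It is quicker to apply Proposition~\ref{p:drift} to $\sqrt{S_n}$.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Define $W$, $\phi$, $\delta_n$, $S_n$ and $a_1,\dots,a_k$ as above, assuming again that $W\ne\{0\}$, and let $\bar a$ be the average of $a_1,\dots,a_k$. If the pair $\{i,j\}$ is drawn, then the chosen bin $h$ satisfies $2a_h=a_i+a_j-|a_i-a_j|$, so~\eqref{e:step} becomes
\[
S_{n+1}-S_n\le1+(a_i+a_j-2\bar a)-|a_i-a_j|.
\]
The term in parentheses averages to zero over the pairs, and the pair defining $\delta_n$ is drawn with probability at least $k^{-2}$. By Jensen's inequality, $\E|\ip{V}{u}|\ge\phi(1)$ for every unit vector $u\in W$; in particular, $\phi(1)\le1$. Writing $Z_n=\sqrt{S_n}\le k\nm{\delta_n}$ and $c=\phi(1)/(3k^3)\in(0,1)$, we obtain
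\[
\E[S_{n+1}-S_n\mid\F_n]\le1-k^{-2}\phi(1)\nm{\delta_n}\le1-3cZ_n.
\]

Let $\Delta=Z_{n+1}-Z_n$. Since $2Z_n\Delta\le S_{n+1}-S_n$, the last display shows that $\E[\Delta\mid\F_n]\le-c$ when $Z_n>1/c$. Moreover $|\Delta|\le1$, because $\sqrt k\,Z_n$ is the Euclidean norm of the tuple $(B_i^n-B_j^n)_{i<j}$, and this tuple moves by at most $\sqrt{k-1}$ in one step. As $e^x\le1+x+x^2$ for $|x|\le1$, it follows that
\[
\E\bigl[e^{c\Delta}\mid\F_n\bigr]\le1-c^2+c^2=1\quad\text{on the event }\{Z_n>1/c\}.
\]
By Proposition~\ref{p:drift}, with $\theta=c$ and $L=1/c$, and the Borel--Cantelli lemma, almost surely
\[
D(T)\le\sqrt k\max_{1\le n\le T}Z_n\le\sqrt k\Bigl(\frac1c+1+\frac{4\log T}{c}\Bigr)
\]
for all large $T$.
\end{proof}

\section{Conclusion}\label{s:conc}
First, the proof gives a little more than Theorem~\ref{t:ip}. Since $\phi(1)\le\phi(t)\le t$ for $t\ge1$, the estimate~\eqref{e:main} shows that for every $\mu$ other than the point mass at the origin, the inner product rule almost surely satisfies
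\[
D(T)^2=O\left(\frac{\log T}{\phi\bigl((\log T)^{1/2}\bigr)}\right)
\]
for all large $T$. For example, suppose that every hyperplane through the origin has $\mu$-measure zero, as happens whenever $\mu$ has a density. Then the expectation in~\eqref{e:phi} decreases to $0$ as $t\to\infty$, uniformly in $u$ by Dini's theorem. Hence $\phi(t)\to\infty$, and $D(T)=o((\log T)^{1/2})$ almost surely.

Next, Aru, Narayanan, Scott and Venkatesan ask which distributions satisfy~\eqref{e:holder}. Logarithmic growth of $\phi$ is sufficient, but it is not necessary. If the support of $\mu$ is finite and spans at least two dimensions, then $\phi$ is bounded, and yet so is $D(T)$; see~\cite{ANSV,Greedy}. A full answer therefore needs more information about $\mu$ than the growth rate of $\phi$.

Finally, they ask whether every distribution admits some strategy achieving the rate in~\eqref{e:holder}. The argument here does not settle this question.

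\end{document}
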